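\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Convergent rearrangements of $L^p$-Fourier series on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $1<p<\infty$, the Fourier series of each element of the non-commutative $L^p$-space of a free group converges in norm after a suitable rearrangement. This solves the $L^p$-version of Ul'yanov's problem for free groups in the optimal range of exponents. Earlier work gave a convergent subsequence of partial sums for $p\geq 2$. The theorem holds for all virtually poly-free groups, including $SL_2(\Z)$, braid groups, Coxeter groups and cubulated hyperbolic groups, while it fails for every $p<2$ on some locally finite groups. We also obtain one enumeration of a free group which works for all of its Sobolev spaces of positive order. The proof rests on a sequence of left orders of the free group defined by counting crossings.
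\end{abstract}

\maketitle

\section{Introduction}

Recovering a function from the partial sums of its Fourier series is a basic problem of harmonic analysis, and the answer may depend on the order of summation. On the circle, the theorem of M.~Riesz shows that the natural order is good enough:
\begin{equation}\label{eq-riesz}
\lim_{n\to\infty}\Big\Vert f-\sum_{|k|\leq n}\widehat f(k)z^k\Big\Vert_{L^p(\T)}=0
\end{equation}
for all $1<p<\infty$ and $f\in L^p(\T)$. This fails in the uniform norm, and Ul'yanov asked whether the series of a continuous function can always be rearranged so as to converge uniformly. R\'ev\'esz \cite{Re90} found a rearrangement with a uniformly convergent subsequence of partial sums, but the question itself has recently been answered in the negative \cite{Ul26}. The corresponding question in $L^1(\T)$ also has a negative answer, by an example of Pogosyan (see \cite{Ul26}).

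Fourier series $x\sim\sum_{g\in G}\widehat x(g)\lambda_g$ make sense in the non-commutative space $L^p(\widehat G)$ of any discrete group $G$. For the free groups $\F_N$ with $2\leq N<\infty$, Junge, Nielsen, Ruan and Xu \cite{JNRX04} asked whether summation by word length gives an analogue of (\ref{eq-riesz}). Bo\.zejko and Fendler \cite{BoFe06} showed that it does not if $p<\frac32$ or $p>3$; see \cite{GLPPWZ26} for further history and for results in mixed norms. The $L^p$-convergence of other finite truncations, in particular on free groups and on $SL_2(\Z)$, is proposed as a problem in \cite{Pa25}. Since the natural order fails, Ul'yanov's question is already meaningful in the reflexive range: \emph{given $1<p<\infty$ and $x\in L^p(\widehat G)$, is there an enumeration $(g_n)_{n\geq1}$ of $G$ such that}
\begin{equation}\label{eq-main}
\lim_{n\to\infty}\Big\Vert x-\sum_{k=1}^{n}\widehat x(g_k)\lambda_{g_k}\Big\Vert_{L^p(\widehat G)}=0\,?
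\end{equation}

The closest earlier result is due to Mei and Vargas-Loaiza \cite{MeVa26}. If $G$ is hyperbolic or of polynomial growth and $p\geq2$, they obtain (\ref{eq-main}) along a subsequence of the integers $n$, and they prove the analogous statement in the operator norm. Their method is to round a smooth cutoff at random, and the rounding error is measured by the $\ell^2$-norm of the Fourier coefficients. It therefore does not reach $p<2$. In that range, as far as we know, even the existence of a convergent subsequence was open for $\F_2$.

The aim of this paper is to answer the question for free groups completely. We will show that (\ref{eq-main}) holds for every $1<p<\infty$ and every $x\in L^p(\widehat G)$ whenever $G$ is \emph{virtually poly-free} (Theorem \ref{thm-main}). Besides free groups, this class contains $SL_2(\Z)$, surface groups, braid groups, polycyclic groups, right-angled Artin groups, Coxeter groups and cubulated hyperbolic groups. The counterexamples on the circle show that the range of $p$ is optimal.

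Our truncations come from left orders. For any left order of $\F_2$, the words all of whose prefixes stay in a given interval define an $L^p$-bounded projection, with a bound depending only on $p$ (Proposition \ref{prop-confine}). These projections have infinite rank, and we combine them in two steps. In the first step, an order which measures how much a word winds allows us to assume that the winding oscillates by at most some integer $r$. In the second step we use $r+1$ further orders. The $j$-th one counts, with signs, how often the winding crosses an interval of length $j$ (Theorem \ref{thm-orders}). Only finitely many words survive all these truncations (Proposition \ref{prop-finite}). The essential point is that the number of truncations is fixed after the first step.

In addition, we prove the following.
\begin{enumerate}
\item (Corollary \ref{cor-hyp}) If $p\geq2$, then (\ref{eq-main}) holds on all infinite hyperbolic groups.
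\item (Theorem \ref{thm-fail}) If $p<2$, then (\ref{eq-main}) fails on every countable group containing all finite alternating groups. Hence amenability does not suffice in this range.
\item (Theorem \ref{thm-sobolev}) A single enumeration of $\F_N$ satisfies (\ref{eq-main}) for all $1<p<\infty$ and all $x$ in the $L^p$-Sobolev spaces of positive order.
\end{enumerate}

In general our enumeration depends on $x$, or on a prescribed $\sigma$-compact set of elements. We do not decide whether one enumeration works for the whole of $L^p(\widehat{\F_N})$, that is, whether the group elements form a Schauder basis in some order.

\section{Preliminaries}

\subsection{Non-commutative $L^p$-spaces and Fourier series}

All groups are countable and discrete. Let $\lambda$ be the left regular representation of $G$ and let $\tau$ be the canonical trace on $VN(G)=\lambda(G)''$. For $1\leq p<\infty$, the space $L^p(\widehat G)$ is the completion of the \emph{polynomials} $\operatorname{span}\{\lambda_g:g\in G\}$ under the norm $\norm{x}_p=\tau(|x|^p)^{1/p}$. We use H\"older's inequality, duality and interpolation for these spaces, and the fact that they have type $2$ for $2\leq p<\infty$ and cotype $2$ for $1\leq p\leq2$. See \cite{PiXu03}.

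The Fourier coefficients of $x\in L^p(\widehat G)$ are $\widehat x(g)=\tau(\lambda_g^*x)$. For $A\subseteq G$ and a polynomial $x$ we put
\begin{equation}
P_Ax=\sum_{g\in A}\widehat x(g)\lambda_g ,
\end{equation}
and we keep this notation for the extension to $L^p(\widehat G)$ when $P_A$ is bounded. The following facts are standard.
\begin{enumerate}
\item $P_AP_B=P_{A\cap B}$ and $P_{gA}x=\lambda_gP_A(\lambda_g^*x)$.
\item If $H$ is a subgroup, then $P_H$ is a conditional expectation. It is a contractive projection onto an isometric copy of $L^p(\widehat H)$.
\item If the sets $A_n$ increase to $G$ and $\sup_n\norm{P_{A_n}}_{p\to p}<\infty$, then $P_{A_n}x\to x$ uniformly on compact subsets of $L^p(\widehat G)$.
\end{enumerate}

\subsection{Left orders and half-spaces}

A \emph{left order} on $G$ is a total order which is invariant under left multiplication. A subset of a totally ordered set is an \emph{upper set} if it contains, with each of its elements, all larger ones. Lower sets are defined in the same way.

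We call $A\subseteq G$ a \emph{half-space} if there is a subsemigroup $\Sigma\subseteq G\setminus\{e\}$ such that
\begin{equation}
g^{-1}h\in\Sigma\quad\text{for all } g\notin A \text{ and } h\in A .
\end{equation}
Upper sets of left orders are half-spaces, and so are preimages of half-spaces under group homomorphisms. The next lemma is the Riesz theorem for ordered groups, see \cite{Ra98,GPX22}. We recall the classical argument.

\begin{lemma}\label{lem-half}
For each $1<p<\infty$ there is a constant $C_p$ such that $\norm{P_A}_{p\to p}\leq C_p$ for every group $G$ and every half-space $A\subseteq G$.
\end{lemma}

\begin{proof}
Let $x$ be a polynomial, $y=P_Ax$ and $k\geq1$. The Fourier support of $(x-y)^*y$ lies in $\Sigma$, so that $\tau((x^*y-y^*y)^k)=0$. Expanding the power and applying H\"older's inequality, we obtain
\[
\norm{y}_{2k}^{2k}\leq\sum_{i=1}^{k}\binom ki\norm{x}_{2k}^{i}\norm{y}_{2k}^{2k-i}.
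\]
Hence $2\norm{y}_{2k}^k\leq(\norm{x}_{2k}+\norm{y}_{2k})^k$, that is, $\norm{y}_{2k}\leq(2^{1/k}-1)^{-1}\norm{x}_{2k}$. Since $P_A$ is self-adjoint on $L^2(\widehat G)$, interpolation and duality give the remaining exponents.
\end{proof}

\subsection{Examples of virtually poly-free groups}

A group $G$ is \emph{poly-free} of length at most $n$ if there is a series $\{e\}=G_0\lhd G_1\lhd\cdots\lhd G_n=G$ in which each $G_i/G_{i-1}$ is free, of finite or infinite rank. It is \emph{virtually poly-free} if it has a poly-free subgroup of finite index. Free groups are left-orderable and left-orderability passes to extensions, so poly-free groups are left-orderable.

\begin{example}\label{ex-groups}
The following groups are virtually poly-free.
\begin{enumerate}
\item Virtually free groups such as $SL_2(\Z)$, polycyclic groups, surface groups and free-by-cyclic groups.
\item Braid groups, by Artin's combing of pure braids.
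\item Finitely generated right-angled Artin groups \cite{HeSu07} and their subgroups.
\item Finitely generated Coxeter groups \cite{HaWi10}, and hyperbolic groups acting properly and cocompactly on CAT(0) cube complexes \cite{Ag13}. Indeed, these have finite index subgroups as in (3).
\end{enumerate}
\end{example}

\section{A sequence of left orders on the free group}\label{sec-orders}

In this section $\F_2$ is the free group on $a$ and $b$, and its elements are identified with reduced words. We will produce left orders from functions of the following kind.

\begin{definition}
A function $\varphi:\F_2\to\Z$ is an \emph{order function} if
\begin{enumerate}
\item $\varphi(g^{-1})=-\varphi(g)$ for all $g$, and $\varphi(g)$ is odd for $g\neq e$;
\item $|\varphi(g)+\varphi(g^{-1}h)-\varphi(h)|\leq1$ for all $g,h$.
\end{enumerate}
\end{definition}

If $\varphi$ is an order function, then $\{\varphi>0\}$ is a semigroup which contains exactly one of $g$ and $g^{-1}$ for each $g\neq e$. Thus
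\begin{equation}
g<_\varphi h\quad\Longleftrightarrow\quad\varphi(g^{-1}h)>0
\end{equation}
defines a left order, and (2) shows that $\varphi$ is non-decreasing for this order. This way of ordering free groups is due to \v Suni\'c \cite{Su13}, see also \cite{DiSu20}.

Assume that (1) holds. Then the expression in (2) is the sum of the values of $\varphi$ on the oriented sides of the triangle $(e,g,h)$ in the Cayley tree. It vanishes if two vertices coincide, and its modulus is unchanged when the vertices are permuted or translated. Hence it suffices to check (2) in the following two cases.
\begin{itemize}
\item \emph{Segments:} $g=u$ and $h=uv$, where $u,v\neq e$ and $uv$ is reduced.
\item \emph{Tripods:} $g=uv$ and $h=uv'$, where $u,v,v'\neq e$, both products are reduced, and $v$ and $v'$ begin with different letters. Here $g^{-1}h=v^{-1}v'$ is reduced as well.
\end{itemize}

\subsection{The winding of a reduced word}

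Assign to the letters $a,b,a^{-1},b^{-1}$ the residues $0,1,2,3$ modulo $4$. These may be viewed as the four directions of the square lattice. In a reduced word $g=s_1\cdots s_n\neq e$, the residues of consecutive letters never differ by $2$. Hence they can be lifted to integers $\eta_1,\dots,\eta_n$ with $|\eta_{i+1}-\eta_i|\leq1$, and the lift is unique up to adding a common multiple of $4$. We call $\eta_i$ the \emph{height} and $\lfloor\eta_i/2\rfloor$ the \emph{level} of the $i$-th letter, and we set
\begin{equation}
\omega(g)=\eta_n-\eta_1,\qquad \osc(g)=\max_i\lfloor\eta_i/2\rfloor-\min_i\lfloor\eta_i/2\rfloor .
\end{equation}
The levels are determined up to a common even integer. The letters $a,b$ have even level and their inverses have odd level. A lift of $g^{-1}$ is obtained by reversing the heights of $g$ and adding $2$.

\begin{lemma}\label{lem-tripod}
In a tripod, choose lifts of $uv$ and $uv'$ which agree on $u$. After exchanging $v$ and $v'$ if necessary, the word $v^{-1}v'$ has the following lift: the heights of $v$ reversed and increased by $2$, followed by the heights of $v'$.
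\end{lemma}

\begin{proof}
Let $\eta$ and $\eta'$ be the first heights of $v$ and $v'$. They are distinct, and both lie within $1$ of the last height of $u$. We may assume that $\eta<\eta'$. Then $\eta'-(\eta+2)\in\{-1,0\}$, as required.
\end{proof}

From now on tripods are labelled as in Lemma \ref{lem-tripod}. For $g\neq e$, let $\iota(g)\in\{0,1,2,3\}$ be the residue of the first letter of $g$. Let $\chi:\F_2\to\Z$ be the homomorphism with $\chi(a)=\chi(b)=1$. We define $\psi(e)=\varphi_0(e)=0$ and, for $g\neq e$,
\begin{equation}\label{eq-psi}
\psi(g)=\frac{\omega(g)+\iota(g)-\iota(g^{-1})}{2},\qquad \varphi_0(g)=2\chi(g)+\sgn\psi(g).
\end{equation}
The function $\psi$ counts turns, in the same way as the functions considered in \cite{Su13,DiSu20}.

\begin{lemma}\label{lem-psi}
Both $\psi$ and $\varphi_0$ are order functions.
\end{lemma}

\begin{proof}
We have $\psi(g^{-1})=-\psi(g)$, because $\omega(g^{-1})=-\omega(g)$. Modulo $4$, the number $\omega(g)+\iota(g)$ is the residue of the last letter of $g$, which is $\iota(g^{-1})+2$. So $\psi(g)$ is odd for $g\neq e$.

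For a segment, let $t\in\{-1,0,1\}$ be the change of height at the junction of $u$ and $v$. Then
\[
\psi(uv)-\psi(u)-\psi(v)=\tfrac12\big(t+\iota(u^{-1})-\iota(v)\big).
\]
This is an odd integer of modulus at most $2$, and hence equals $\pm1$. For a tripod, Lemma \ref{lem-tripod} gives $\omega(g)+\omega(g^{-1}h)-\omega(h)=-2$. The terms involving $\iota$ cancel, since $\iota(g)=\iota(h)$, $\iota(g^{-1}h)=\iota(g^{-1})$ and $\iota(h^{-1}g)=\iota(h^{-1})$. Therefore $\psi(g)+\psi(g^{-1}h)-\psi(h)=-1$, and $\psi$ is an order function.

Since $\{\psi>0\}$ and $\{\psi<0\}$ are semigroups, $\sgn\psi$ is an order function too. Adding the homomorphism $2\chi$ affects neither of the two conditions.
\end{proof}

\subsection{Orders defined by crossings}

Fix $j\geq1$ and let $y=(y_1,\dots,y_n)$ be a non-empty sequence of integers. We write $\overline y$ for the reversed sequence. Given $k\in\Z$, call a term \emph{high} if it is at least $k+j$, and \emph{low} if it is at most $k$. Delete the terms which are neither high nor low, and let $N_k(y)$ be the number of maximal blocks of high terms in what remains. Then $N_k(y)=1$ for all sufficiently small $k$ and $N_k(y)=0$ for all sufficiently large $k$. Thus
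\begin{equation}\label{eq-Phi}
\Phi_j(y)=\sum_{k\in\Z}(-1)^k\big(N_k(y)-N_{k+1}(y)\big)
\end{equation}
is a finite sum. We also put
\begin{equation}
\kappa(y)=\max_{1\leq i\leq n}\ \min\{y_1-1,\dots,y_{i-1}-1,\,y_i-j\}.
\end{equation}
The inequality $k\leq\kappa(y)$ means that $y$ has a high term which is not preceded by any low term.

\begin{lemma}\label{lem-Phi}
Let $y$ and $z$ be non-empty finite sequences of integers.
\begin{enumerate}
\item $\Phi_j(y)$ is odd, $\Phi_j(\overline y)=\Phi_j(y)$ and $\Phi_j(y+1)=-\Phi_j(y)$. Moreover, $\kappa(y+1)=\kappa(y)+1$.
\item The concatenation $yz$ satisfies
\begin{equation}\label{eq-concat}
\Phi_j(yz)=\Phi_j(y)+\Phi_j(z)-(-1)^{\min\{\kappa(\overline y),\kappa(z)\}}.
\end{equation}
\item If $\min y=m$ and $\max y=m+j$, then $|\Phi_j(y)|=2N_m(y)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Without the signs, the sum (\ref{eq-Phi}) telescopes to $1$, so $\Phi_j(y)$ is odd. The other claims follow from $N_k(\overline y)=N_k(y)$, from $N_{k+1}(y+1)=N_k(y)$ and from the definition of $\kappa$.

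(2) A high block of $y$ merges with a high block of $z$ exactly when the last undeleted term of $y$ and the first undeleted term of $z$ both exist and are high. This happens if and only if $k\leq l$, where $l=\min\{\kappa(\overline y),\kappa(z)\}$. Hence
\[
N_k(yz)=N_k(y)+N_k(z)-1_{\{k\leq l\}},
\]
and substituting in (\ref{eq-Phi}) gives (\ref{eq-concat}).

(3) For $k>m$ there is no high term, so $N_k(y)=0$. For $k<m$ there are high terms but no low ones, so $N_k(y)=1$. It follows that $\Phi_j(y)=(-1)^m(2N_m(y)-1)$.
\end{proof}

For $g\neq e$, let $\varphi_j(g)$ be the value of $\Phi_j$ on the sequence of levels of $g$, and let $\varphi_j(e)=0$. By Lemma \ref{lem-Phi} (1), this does not depend on the lift.

\begin{theorem}\label{thm-orders}
For every $j\geq1$, the function $\varphi_j$ is an order function.
\end{theorem}

\begin{proof}
The levels of $g^{-1}$ are obtained by reversing those of $g$ and adding $1$. So the first condition follows from Lemma \ref{lem-Phi} (1). For segments, the second condition follows from (\ref{eq-concat}).

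Now consider a tripod, and let $y,z,z'$ be the sequences of levels of $u,v,v'$. By Lemma \ref{lem-tripod}, the sequences of levels of $g$, $h$ and $g^{-1}h$ are
\[
yz,\qquad yz'\qquad\text{and}\qquad(\overline z+1)\,z' .
\]
Put $A=\kappa(\overline y)$, $B=\kappa(z)$ and $C=\kappa(z')$. Since $\Phi_j(\overline z+1)=-\Phi_j(z)$, three applications of (\ref{eq-concat}) give
\begin{equation}\label{eq-defect}
\varphi_j(g)+\varphi_j(g^{-1}h)-\varphi_j(h)=-(-1)^{\min\{A,B\}}-(-1)^{\min\{B+1,C\}}+(-1)^{\min\{A,C\}}.
\end{equation}
Two of the three terms always cancel.
\begin{itemize}
\item If $A\leq\min\{B,C\}$, the first and the third exponents both equal $A$.
\item If $B<A$ and $B<C$, the first two exponents are $B$ and $B+1$.
\item If $C<A$ and $C\leq B$, the last two exponents both equal $C$.
\end{itemize}
These cases are exhaustive, so (\ref{eq-defect}) equals $\pm1$.
\end{proof}

\section{Approximation by finite partial sums}\label{sec-approx}

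For an order function $\varphi$ and an integer $M\geq0$, consider the subtree
\begin{equation}
T(\varphi,M)=\{g\in\F_2:|\varphi(u)|\leq M\text{ for every prefix } u \text{ of } g\},
\end{equation}
where $e$ and $g$ count as prefixes. These sets increase to $\F_2$ as $M\to\infty$. In this section we show
\begin{itemize}
\item (Proposition \ref{prop-confine}) that they define uniformly bounded projections, and
\item (Proposition \ref{prop-finite}) that suitable finite intersections of them are finite.
\end{itemize}

\subsection{Projections associated with order functions}

The following proof orders the edges of the Cayley tree invariantly, a device which is familiar from Mineyev's work \cite{Mi12}, and applies Lemma \ref{lem-half} to the usual edge cocycle of the tree.

\begin{proposition}\label{prop-confine}
Let $\varphi$ be an order function, $M\geq0$ and $1<p<\infty$. For any group homomorphism $\pi:G\to\F_2$ we have
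\begin{equation}
\norm{P_{\pi^{-1}(T(\varphi,M))}}_{p\to p}\leq4C_p^2 .
\end{equation}
\end{proposition}

\begin{proof}
Each edge of the Cayley tree can be written uniquely as $\{t,ts\}$, where $s$ is a letter and $ts<_\varphi t$. We call $t$ its \emph{top} and orient the edge towards $t$. Fix any order on the four letters and order the edges lexicographically by the pairs $(t,s)$. Left multiplication preserves both this order and the orientation.

Let $V$ be the free abelian group on the edges. Declare a non-zero element of $V$ to be positive if its coefficient at the largest edge of its support is positive. Then $V$ is a totally ordered group, on which $\F_2$ acts by order-preserving automorphisms. Let $c(g)\in V$ be the sum of the edges of the geodesic from $e$ to $g$, each taken with the sign given by its orientation. We have
\[
c(gh)=c(g)+g\cdot c(h).
\]
Consequently $\Sigma=\{g:c(g)>0\}$ is a semigroup not containing $e$, and $c(g)<c(h)$ implies $g^{-1}h\in\Sigma$. It follows that $c^{-1}(Y)$ is a half-space for every upper set $Y\subseteq V$.

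Since $\varphi$ is non-decreasing, the edges whose top $t$ satisfies $\varphi(t)\leq M$ form a lower set. They are precisely the edges with $\varphi\leq M$ at both endpoints. The subgroup $V_M$ which they generate is therefore convex in $V$, so $V_M=Y_1\setminus Y_2$ for two upper sets $Y_2\subseteq Y_1$. A geodesic uses each of its edges only once, and hence
\[
c^{-1}(V_M)=\{g:\varphi(u)\leq M\text{ for every prefix }u\text{ of }g\}.
\]
Thus this set is a difference of two nested half-spaces, and so is its preimage under $\pi$. By Lemma \ref{lem-half}, the corresponding projection has norm at most $2C_p$. The same applies to the order function $-\varphi$, and composing the two projections completes the proof.
\end{proof}

\subsection{Finite intersections}

\begin{proposition}\label{prop-finite}
Let $M\geq0$ and $r=2M+3$. For any integers $M_0,\dots,M_r\geq0$, the set
\begin{equation}
S=T(\psi,M)\cap\bigcap_{j=0}^{r}T(\varphi_j,M_j)
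\end{equation}
is finite. More precisely, its elements have length at most $\prod_{j=0}^r(2M_j+3)$.
\end{proposition}

\begin{proof}
Let $g\in S\setminus\{e\}$. By (\ref{eq-psi}), every non-empty prefix $u$ of $g$ satisfies $|\omega(u)|\leq2M+3$. So any two heights of $g$ differ by at most $2r$, which gives $\osc(g)\leq r$. Next, if $v$ is a subword of $g$ and $u$ is the prefix preceding it, then
\begin{equation}\label{eq-subword}
|\varphi_j(v)|\leq|\varphi_j(u)|+|\varphi_j(uv)|+1\leq2M_j+1\qquad(0\leq j\leq r).
\end{equation}

We prove by induction on $j\leq r$ that every non-empty subword $v$ of $g$ with $\osc(v)\leq j$ has length at most $\prod_{i=0}^{j}(2M_i+3)$.

If $\osc(v)=0$, then the letters of $v$ all belong to $\{a,b\}$ or all belong to $\{a^{-1},b^{-1}\}$. Thus $|\chi(v)|=|v|$, and $|v|\leq2|v|-1\leq|\varphi_0(v)|\leq2M_0+1$.

Let $j\geq1$. By the induction hypothesis we may assume that $\osc(v)=j$. Let $y$ be the sequence of levels of $v$ and let $m=\min y$. The occurrences in $y$ of the two extreme levels $m$ and $m+j$ form alternating blocks, of which $N_m(y)$ are at level $m+j$. By Lemma \ref{lem-Phi} (3) and (\ref{eq-subword}), the total number of blocks is at most
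\[
2N_m(y)+1=|\varphi_j(v)|+2\leq2M_j+3 .
\]
Cut $v$ just before the first letter of each block except the first block. Each resulting piece misses one of the two extreme levels, so it has oscillation at most $j-1$. Applying the induction hypothesis to the pieces proves the claim for $v$. The case $j=r$ and $v=g$ gives the proposition.
\end{proof}

\subsection{Virtually poly-free groups}

By a \emph{compact family} on $G$ we mean a finite list of compact sets $K_m\subseteq L^{p_m}(\widehat G)$ with $1<p_m<\infty$. We say that a set $A\subseteq G$ is \emph{$\varepsilon$-good} for this family if, for each $m$, the projection $P_A$ is bounded on $L^{p_m}(\widehat G)$ and
\begin{equation}
\norm{x-P_Ax}_{p_m}\leq\varepsilon\quad\text{for all }x\in K_m .
\end{equation}

\begin{theorem}\label{thm-approx}
Let $G$ be virtually poly-free. For every compact family on $G$ and every $\varepsilon>0$, there is a finite $\varepsilon$-good set.
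\end{theorem}

\begin{proof}
We begin with a reduction. Suppose that the conclusion holds for a subgroup $H\subseteq G$, and that some finite disjoint union $Z=g_1H\cup\dots\cup g_nH$ is $\frac\varepsilon2$-good for the given family. The sets
\[
\{P_H(\lambda_{g_i}^*x):x\in K_m,\ 1\leq i\leq n\}
\]
form a compact family on $H$, for which there is a finite $\frac{\varepsilon}{2n}$-good set $E\subseteq H$. By the triangle inequality, $g_1E\cup\dots\cup g_nE$ is then $\varepsilon$-good for the original family.

If $H$ has finite index, we can take $Z=G$. Hence we may assume that $G$ is poly-free, and we argue by induction on its length. The case of the trivial group is clear. Every countable free group embeds in $\F_2$, so otherwise there is a homomorphism $\pi:G\to\F_2$ whose kernel $H$ is poly-free of smaller length. By the reduction, it remains to find a finite set $S\subseteq\F_2$ containing $e$ such that $\pi^{-1}(S)$ is $\frac\varepsilon2$-good.

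By Proposition \ref{prop-confine}, for any order function $\varphi$ the projections $P_{\pi^{-1}(T(\varphi,M))}$ converge to the identity as $M\to\infty$, uniformly on compact subsets of each $L^{p_m}(\widehat G)$. First choose $M$ such that
\[
A_0=\pi^{-1}(T(\psi,M))
\]
is $\frac\varepsilon4$-good, and put $r=2M+3$. Then, for $j=0,\dots,r$ in turn, choose $M_j$ such that $\pi^{-1}(T(\varphi_j,M_j))$ is $\frac{\varepsilon}{4(r+1)}$-good for the compact family $(P_{A_j}K_m)_m$, and put
\[
A_{j+1}=A_j\cap\pi^{-1}(T(\varphi_j,M_j)).
\]
For $x\in K_m$ we obtain
\[
\norm{x-P_{A_{r+1}}x}_{p_m}\leq\norm{x-P_{A_0}x}_{p_m}+\sum_{j=0}^{r}\norm{P_{A_j}x-P_{A_{j+1}}x}_{p_m}\leq\frac\varepsilon2 .
\]
Finally $A_{r+1}=\pi^{-1}(S)$, where $S$ is the finite set of Proposition \ref{prop-finite}.
\end{proof}

\section{Convergent rearrangements of Fourier series}

\subsection{The full range for virtually poly-free groups}

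Theorem \ref{thm-approx} provides a convergent subsequence of partial sums. One more left order controls the partial sums in between.

\begin{theorem}\label{thm-main}
Let $G$ be an infinite virtually poly-free group. For $m\geq1$, let $1<p_m<\infty$ and let $K_m\subseteq L^{p_m}(\widehat G)$ be compact. Then there is an enumeration $(g_n)_{n\geq1}$ of $G$ such that
\begin{equation}
\lim_{n\to\infty}\ \sup_{x\in K_m}\Big\Vert x-\sum_{k=1}^n\widehat x(g_k)\lambda_{g_k}\Big\Vert_{p_m}=0\quad\text{for every }m.
\end{equation}
In particular, for any $1<p<\infty$, the Fourier series of any $x\in L^p(\widehat G)$ has a rearrangement which converges to $x$ in $L^p(\widehat G)$.
\end{theorem}

\begin{proof}
If a compact family contains $\lambda_g$ and $\varepsilon<1$, then every $\varepsilon$-good set contains $g$. So the finite set in Theorem \ref{thm-approx} can be required to contain any given finite set. We can therefore choose finite sets $E_1\subsetneq E_2\subsetneq\cdots$ with union $G$ such that
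\begin{equation}\label{eq-El}
\norm{x-P_{E_l}x}_{p_m}\leq2^{-l}\quad\text{for all }m\leq l\text{ and }x\in K_m .
\end{equation}

Let $H$ be a left-ordered subgroup of finite index $d$, with left cosets $t_1H,\dots,t_dH$. Order the elements $t_ih$ of $G$ lexicographically by the pairs $(i,h)$. A lower set $Y$ for this order is the disjoint union of at most $d-1$ cosets and a set $t_iD$, where $D$ is a lower set of $H$. Since $H\setminus D$ is a half-space of $H$, Lemma \ref{lem-half} gives
\begin{equation}\label{eq-lower}
\norm{P_Y}_{p\to p}\leq d+C_p\qquad(1<p<\infty).
\end{equation}

Now enumerate $E_1$, then $E_2\setminus E_1$, and so on, listing each of these sets in increasing order. If $|E_l|\leq n\leq|E_{l+1}|$, the $n$-th partial sum of $x$ has the form
\[
P_{E_l}x+P_Y\big(P_{E_{l+1}}x-P_{E_l}x\big)
\]
for a lower set $Y$. For $x\in K_m$ and $l\geq m$, it follows from (\ref{eq-El}) and (\ref{eq-lower}) that the distance from this sum to $x$ is at most $2^{-l}+(d+C_{p_m})2^{1-l}$.
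\end{proof}

\begin{remark}
The range $1<p<\infty$ is optimal for every group in Theorem \ref{thm-main}. Indeed, such a group contains a copy of $\Z$, and each enumeration of the group induces one of $\Z$. Hence the counterexamples in $L^1(\T)$ and $C(\T)$ mentioned in the introduction are also counterexamples in $L^1(\widehat G)$ and $C_r^*(G)$.
\end{remark}

\subsection{General groups for $p\geq2$}

For $p\geq2$, the passage from a subsequence to the full sequence needs no order on the group. It follows from Chobanyan's comparison between permutations and signs \cite{Ch85}, whose short proof we include.

\begin{proposition}\label{prop-large-p}
Let $G$ be an infinite group, $2\leq p<\infty$ and $x\in L^p(\widehat G)$. Suppose that $P_{E_l}x\to x$ in $L^p(\widehat G)$ for some finite sets $E_l$ increasing to $G$. Then (\ref{eq-main}) holds for some enumeration of $G$.
\end{proposition}

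\begin{proof}
Fix $l$ and put $z=P_{E_{l+1}\setminus E_l}x$. It suffices to order $E_{l+1}\setminus E_l$ so that all partial sums of $z$ have norm at most $C\norm{z}_p$, with $C$ depending only on $p$.

The terms $\widehat x(g)\lambda_g$ of $z$, together with $-z$, form a finite family of vectors with sum zero. Among all listings $y_1,\dots,y_n$ of this family, choose one which minimizes $\mu=\max_k\norm{y_1+\dots+y_k}_p$. Given signs $\epsilon_1,\dots,\epsilon_n$, list first the $y_i$ with $\epsilon_i=1$ in their order, and then the remaining ones in reverse order. Every partial sum of the new listing has the form
\[
\pm\frac12\Big(\sum_{i\leq k}y_i\pm\sum_{i\leq k}\epsilon_iy_i\Big).
\]
By minimality, $\mu\leq\frac\mu2+\frac12\max_k\Vert\sum_{i\leq k}\epsilon_iy_i\Vert_p$. We average over the signs and use L\'evy's inequality and type $2$ to obtain
\[
\mu\leq2\,\mathbb{E}\Big\Vert\sum_{i=1}^n\epsilon_iy_i\Big\Vert_p\leq C'\big(\norm{z}_p^2+\norm{z}_2^2\big)^{1/2}\leq\sqrt2\,C'\norm{z}_p ,
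\]
where $C'$ depends only on $p$. After $-z$ is deleted from the listing, all partial sums have norm at most $\mu+\norm{z}_p$.
\end{proof}

By \cite[Theorem 1.4]{MeVa26}, the hypothesis of Proposition \ref{prop-large-p} is satisfied by every $x\in L^p(\widehat G)$ if $G$ is an infinite hyperbolic group and $2\leq p<\infty$.

\begin{corollary}\label{cor-hyp}
Let $G$ be an infinite hyperbolic group and $2\leq p<\infty$. Then the Fourier series of any $x\in L^p(\widehat G)$ has a rearrangement which converges to $x$ in $L^p(\widehat G)$.
\end{corollary}

\subsection{An obstruction for $p<2$}

For $p<2$, some assumption on the structure of the group is needed.

\begin{theorem}\label{thm-fail}
Suppose that $G$ contains the alternating groups $\mathrm{Alt}(m)$ for all $m$, and let $1<p<2$. Then there is $x\in L^p(\widehat G)$ whose partial sums are unbounded in $L^p(\widehat G)$ for every enumeration of $G$.
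\end{theorem}

\begin{proof}
Let $\Gamma\subseteq G$ be a subgroup of finite even order $n$ whose non-trivial irreducible representations all have dimension at least $d$. Put $z=\sum_{g\in\Gamma}\lambda_g$. Then $z/n$ is a projection of trace $1/n$, so $\norm{z}_p=n^{1-1/p}$.

Let $E\subseteq\Gamma$ have $n/2$ elements and put $y=P_Ez-\frac12z$. Then $\norm{y}_2^2=n/4$, and $y$ vanishes in the trivial representation of $\Gamma$. In the regular representation of $\Gamma$, the largest singular value of $y$ therefore has multiplicity at least $d$. This gives $\frac dn\norm{y}_\infty^2\leq\frac n4$. From $\norm{y}_2^2\leq\norm{y}_p^p\norm{y}_\infty^{2-p}$ we deduce that $\norm{y}_p\geq\frac12d^{\frac1p-\frac12}\norm{z}_p$, and hence
\begin{equation}\label{eq-quasi}
\norm{P_Ez}_p\geq\frac12\big(d^{\frac1p-\frac12}-1\big)\norm{z}_p .
\end{equation}

For $\Gamma=\mathrm{Alt}(m)$ with $m\geq6$ one can take $d=m-1$. Choose such subgroups $\Gamma_k$, with associated elements $z_k$, for which the factor in (\ref{eq-quasi}) is at least $4^k$. Since $G$ is infinite, there are elements $t_k$ such that the cosets $t_k\Gamma_k$ are pairwise disjoint. Put
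\[
x=\sum_{k\geq1}2^{-k}\,\frac{\lambda_{t_k}z_k}{\norm{z_k}_p}\in L^p(\widehat G).
\]
For any enumeration and any $k$, some partial sum contains exactly half of the elements of $t_k\Gamma_k$. Applying the contraction $P_{t_k\Gamma_k}$ and (\ref{eq-quasi}), we see that this partial sum has norm at least $2^k$.
\end{proof}

\begin{example}
Theorem \ref{thm-fail} applies to the locally finite group of finitely supported permutations of $\mathbb{N}$. On this group, the partial sums over the finite symmetric subgroups converge for every $x\in L^p$. Thus Proposition \ref{prop-large-p} is false for every $1<p<2$.
\end{example}

\section{A common enumeration for the Sobolev spaces of $\widehat{\F_N}$}

Let $2\leq N<\infty$. For $s\geq0$, let $J_s$ be the multiplier $\lambda_g\mapsto(1+|g|)^{-s}\lambda_g$ on $\F_N$. By \cite{Ha79}, the Poisson semigroup $T_t:\lambda_g\mapsto e^{-t|g|}\lambda_g$ consists of trace-preserving unital completely positive maps. Hence
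\begin{equation}\label{eq-Js}
J_s=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t}\,T_t\,dt\qquad(s>0)
\end{equation}
is a contraction on every $L^p(\widehat{\F_N})$. The Sobolev space of order $s$ is $W^{s,p}=J_s(L^p(\widehat{\F_N}))$. We use Youn's sharp embedding theorem \cite[Section 6]{Yo18}: for $1<p<q<\infty$,
\begin{equation}\label{eq-sobolev}
J_s:L^p(\widehat{\F_N})\to L^q(\widehat{\F_N})\text{ is bounded}\quad\Longleftrightarrow\quad s\geq3\Big(\frac1p-\frac1q\Big).
\end{equation}

For $p<2$, this determines how much regularity is needed if the enumeration is arbitrary.

\begin{proposition}
Let $1<p<2$ and $s\geq0$. The Fourier series of every $x\in W^{s,p}$ converges in $L^p(\widehat{\F_N})$ for every enumeration of $\F_N$ if and only if $s\geq3(\frac1p-\frac12)$.
\end{proposition}

\begin{proof}
If $s\geq3(\frac1p-\frac12)$, then $W^{s,p}\subseteq L^2(\widehat{\F_N})$ by (\ref{eq-sobolev}). The series then converge unconditionally in $L^2$, and hence in $L^p$. Conversely, since $L^p(\widehat{\F_N})$ has cotype $2$, unconditional convergence implies $\sum_g|\widehat x(g)|^2<\infty$. So $J_s$ maps $L^p$ into $L^2$. It is bounded by the closed graph theorem, and (\ref{eq-sobolev}) applies.
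\end{proof}

With a well-chosen enumeration, any positive order of regularity is enough.

\begin{theorem}\label{thm-sobolev}
There is an enumeration of $\F_N$ such that (\ref{eq-main}) holds for all $1<p<\infty$, all $s>0$ and all $x\in W^{s,p}$.
\end{theorem}

\begin{proof}
We first check that $J_s$ is compact on $L^q(\widehat{\F_N})$ for $s>0$ and $1<q<\infty$. Let $Q_k$ be the projection onto the words of length $k$. Haagerup's inequality \cite{Ha79} states that $\norm{Q_kx}_\infty\leq(k+1)\norm{Q_kx}_2$. It implies $\norm{Q_k}_{q\to q}\leq k+1$ for $q\geq2$, and by duality also for $q<2$. Thus the series $T_t=\sum_ke^{-tk}Q_k$ converges in operator norm, uniformly for $t\geq\delta>0$. The part of the integral (\ref{eq-Js}) over $[\delta,\infty)$ is therefore compact, and the norm of the remaining part tends to zero with $\delta$.

For rational $q>1$ and integers $m\geq1$, let $K_{q,m}$ be the closure in $L^q(\widehat{\F_N})$ of the image of the unit ball under $J_{1/m}$. Take the enumeration given by Theorem \ref{thm-main} for these countably many compact sets.

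Let $x=J_sy$ with $s>0$ and $y\in L^p(\widehat{\F_N})$. Choose a rational $q>p$ and an integer $m$ such that $s-\frac1m\geq3(\frac1p-\frac1q)$. By (\ref{eq-sobolev}) we have $J_{s-1/m}y\in L^q(\widehat{\F_N})$, so $x$ is a scalar multiple of an element of $K_{q,m}$. Hence its Fourier series converges to $x$ in $L^q(\widehat{\F_N})$, and therefore in $L^p(\widehat{\F_N})$.
\end{proof}

\end{document}
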